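\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{oss}{Remark}

\newcommand{\uvec}{\boldsymbol{u}}
\newcommand{\vvec}{\boldsymbol{v}}
\newcommand{\wvec}{\boldsymbol{w}}
\newcommand{\hvec}{\boldsymbol{h}}
\newcommand{\gvec}{\boldsymbol{g}}
\newcommand{\jvec}{\boldsymbol{j}}
\newcommand{\nvec}{\boldsymbol{n}}
\newcommand{\xivec}{\boldsymbol{\xi}}
\newcommand{\ptil}{\widetilde{\boldsymbol{p}}}
\newcommand{\qtil}{\widetilde{q}}
\newcommand{\ub}{\overline{\boldsymbol{u}}}
\newcommand{\vb}{\overline{\boldsymbol{v}}}
\newcommand{\pb}{\overline{\varphi}}
\newcommand{\yb}{\overline{y}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\cE}{\mathcal{E}}
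\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\dive}{div}

\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the optimality conditions for\\
two-dimensional nonlocal Cahn--Hilliard--Navier--Stokes\\
systems with degenerate mobility and singular potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
This paper concerns the control, by a distributed force, of a planar mixture of two
incompressible fluids. The state obeys the Navier--Stokes equations and a convective nonlocal
Cahn--Hilliard equation with degenerate mobility and singular potential. Frigeri, Grasselli and
Sprekels \cite{FGS} proved that optimal controls exist, that the control-to-state map is
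Fr\'echet differentiable, and that minimizers satisfy a variational inequality involving an
adjoint state. We give a short proof of these results. The difference of two states solves an
exact linear equation, and one energy inequality for this equation yields all three theorems.
Compactness replaces the higher-order stability estimate on which the original proof rests.
As a by-product, second derivatives of the coefficients and the compatibility condition on the
initial datum are no longer needed.
\end{abstract}

\section{Introduction}

The nonlocal Cahn--Hilliard--Navier--Stokes system describes an isothermal mixture of two
incompressible fluids of equal density, whose particles interact through an even kernel $K$
(see \cite{GL,CFG}). Its unknowns are the velocity $\uvec$, the pressure $\pi$ and the difference
$\varphi\in[-1,1]$ of the concentrations. Given a smooth bounded domain
$\Omega\subset\mathbb{R}^2$ with outer normal $\nvec$ and a time $T>0$, the \emph{state system} reads
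\begin{align}
&\uvec_t-2\dive(\nu(\varphi)D\uvec)+(\uvec\cdot\nabla)\uvec+\nabla\pi=\mu\nabla\varphi+\vvec,
\quad \dive\uvec=0 &&\text{in }Q,\label{sy1}\\
&\varphi_t+\uvec\cdot\nabla\varphi=\dive(m(\varphi)\nabla\mu),\quad
\mu=F'(\varphi)-K\ast\varphi &&\text{in }Q,\\
&\uvec=\mathbf 0,\quad m(\varphi)\nabla\mu\cdot\nvec=0 &&\text{on }\Sigma,\\
&\uvec(0)=\uvec_0,\quad\varphi(0)=\varphi_0 &&\text{in }\Omega.\label{sy4}
\end{align}
Here $Q:=\Omega\times(0,T)$, $\Sigma:=\partial\Omega\times(0,T)$, $D$ is the symmetric gradient,
$\nu$ is the viscosity, and the force $\vvec$ is the control. The model case for the mobility and
the potential is
\[
m(s)=1-s^2,\qquad F(s)=(1+s)\ln(1+s)+(1-s)\ln(1-s).
\]
Weak solutions were constructed in \cite{FGR}, in a formulation that goes back to \cite{EG}.
Weak--strong uniqueness is due to \cite{FGG}, and the existence of strong solutions to \cite{FGGS}.
The last result defines a control-to-state map $\cS:\vvec\mapsto[\uvec,\varphi]$, and with it the
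following problem.

\medskip\noindent
\textbf{(CP)}\quad Among the admissible controls $\vvec\in\cV_{ad}$, find one that minimizes
\begin{align*}
\cJ(y,\vvec):={}&\frac{\beta_1}{2}\|\uvec-\uvec_Q\|_{L^2(Q)}^2+\frac{\beta_2}{2}\|\varphi-\varphi_Q\|_{L^2(Q)}^2
+\frac{\beta_3}{2}\|\uvec(T)-\uvec_\Omega\|_{L^2(\Omega)}^2\\
&+\frac{\beta_4}{2}\|\varphi(T)-\varphi_\Omega\|_{L^2(\Omega)}^2+\frac{\gamma}{2}\|\vvec\|_{L^2(Q)}^2,
\qquad y=[\uvec,\varphi]=\cS(\vvec).
\end{align*}
The weights, the targets and the set $\cV_{ad}$ are specified in Section~\ref{sec:oc}.

\medskip
For constant mobility and a regular potential, \textbf{(CP)} was studied by Frigeri, Rocca and
Sprekels \cite{FRS}; see also \cite{BDM}, and \cite{RS,PoS} for control by the velocity. The present
setting is that of Frigeri, Grasselli and Sprekels \cite{FGS}. Starting from \cite{FGGS}, they
prove that \textbf{(CP)} has a solution, that $\cS$ is Fr\'echet differentiable with values in the
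energy space, and that first-order optimality conditions hold \cite[Theorems 3--5]{FGS}. We know of
no other proof in this setting. Theirs expands the coefficients to second order, and controls the
remainder by a Lipschitz estimate for $\varphi$ in $L^\infty(0,T;H^1)\cap L^2(0,T;H^2)$
\cite[Lemma 4]{FGS}. That estimate requires bounds on $\nabla\varphi_t$ and on second derivatives of
$K\ast\varphi$, elliptic regularity, and product estimates in $H^{1/2}(\partial\Omega)$. Four further
energy estimates treat the difference of two states, the linearized system, the remainder and the
adjoint system.

We start from the same existence theorem, but use only one property of strong solutions: each lies in
$L^4(0,T;W^{1,4})$. No bound that is uniform in the control is needed. Let
$\yb=\cS(\vb)$ and $y=\cS(\vb+\hvec)$. With difference quotients of the coefficients in place of
their derivatives, one has an exact linear equation
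\[
(\partial_t+A_y)(y-\yb)=[\hvec,0],
\]
and the linearized system is $(\partial_t+A_{\yb})z^{\hvec}=[\hvec,0]$. Therefore
\[
(\partial_t+A_y)(y-\yb-z^{\hvec})=(A_{\yb}-A_y)z^{\hvec}.
\]
The operators $A_y$ satisfy a G\aa rding inequality that does not depend on $y$, and they tend
pointwise to $A_{\yb}$ by dominated convergence. The functions $z^{\hvec}/\|\hvec\|$ lie in a compact
set, so the right-hand side is $o(\|\hvec\|)$, which proves differentiability. The same G\aa rding
inequality provides this compactness, the existence of minimizers and the adjoint state.

The tools are known. The splitting that defines $A_y$ is the one used to prove weak--strong
uniqueness, cf.\ \cite{FGG}. Writing an increment as a variable linear map applied to $\hvec$ is
Carath\'eodory's approach to the derivative \cite{AD}. Difference quotients, dominated convergence
and compactness are familiar from the control of equations with nonsmooth coefficients
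\cite{MS,CNR1,CNR2}; see also \cite{Wa}. Our contribution is the observation that together they make
every higher-order stability estimate unnecessary for \textbf{(CP)}.

Section~\ref{sec:not} contains the hypotheses and the results that we quote.
Section~\ref{sec:stab} studies the operators $A_y$ and deduces the stability of $\cS$.
Section~\ref{sec:oc} proves the three theorems and ends with a comparison of our statements with those
of \cite{FGS}. The letter $C$ denotes constants that may depend on the data and on the reference state
$\yb$, but never on the second state $y$.

\section{Notation and known results for the state system}\label{sec:not}

Let $H:=L^2(\Omega)$ and $V:=H^1(\Omega)$. Let $G_{div}$ and $V_{div}$ be the closures of the
solenoidal fields of $C_0^\infty(\Omega)^2$ in $H^{\times2}$ and $V^{\times2}$, respectively. We write
$(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2(\Omega)$ product and norm, and $\|\cdot\|_r$ for the
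$L^r(\Omega)$ norm, whatever the number of components. Pairs such as $y=[\uvec,\varphi]$,
$z=[\xivec,\eta]$ and $\chi=[\wvec,\psi]$ are viewed as $\mathbb{R}^3$-valued functions. Put
\[
\bH:=G_{div}\times H,\qquad \bV:=V_{div}\times V,\qquad \|z\|_{\bV}^2:=\|z\|^2+\|\nabla z\|^2,
\]
and let $\langle\cdot,\cdot\rangle$ be the pairing of $\bV'$ with $\bV$. The control space is
$\cV:=L^2(0,T;G_{div})$, and
\begin{align*}
\cX&:=L^2(0,T;\bV), & \cE&:=\cX\cap L^4(Q)^3,\\
\cZ&:=\cX\cap C^0([0,T];\bH), & \cW&:=\cX\cap H^1(0,T;\bV').
\end{align*}
The space $\cE$ is reflexive, and $\cE'=\cX'+L^{4/3}(Q)^3\subset L^{4/3}(0,T;\bV')$.

We use three classical facts. The first is Ladyzhenskaya's inequality
\begin{equation}\label{lady}
\|\psi\|_4^2\le C\|\psi\|\,\|\psi\|_V\qquad\forall\,\psi\in V,
\end{equation}
which shows that $\cZ\subset\cE$ continuously. Second, the embedding $\cW\subset\cZ$ is continuous and
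the embedding $\cW\subset L^2(0,T;\bH)$ is compact (Aubin--Lions, see \cite{Lions}). Third, if
$z,p\in\cE$ and $z_t,p_t\in\cE'$, then $z,p\in\cZ$, the function $(z,p)$ is absolutely continuous on
$[0,T]$, and
\begin{equation}\label{prod}
\frac{d}{dt}(z,p)=\langle z_t,p\rangle+\langle p_t,z\rangle
\end{equation}
(see \cite[Theorem II.1.8]{CV} for $z=p$, and polarize).

The following hypotheses are in force throughout. All of them are implied by those of
\cite[Theorems 3--5]{FGS}.
\begin{description}
\item[(V)] $\nu:[-1,1]\to[\nu_1,\infty)$ is Lipschitz continuous, where $\nu_1>0$.
\item[(K)] $K$ is even, and it belongs to $W^{2,1}_{loc}(\mathbb{R}^2)$ or is admissible. The latter
means that $K\in W^{1,1}_{loc}(\mathbb{R}^2)\cap C^3(\mathbb{R}^2\setminus\{0\})$, that
$K(x)=\tilde K(|x|)$ with $\tilde K$ nonincreasing, that $\tilde K''(r)$ and $\tilde K'(r)/r$ are
monotone near $0$, and that $|D^3K(x)|\le C|x|^{-3}$.
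\item[(H1)] $m\in C^1([-1,1])$ is positive in $(-1,1)$, vanishes at $\pm1$, and is monotone near each
endpoint.
\item[(H2)] $F\in C^3(-1,1)$, and $F''$ has a positive lower bound and is monotone near each endpoint.
The function $\lambda:=mF''$ belongs to $C^1([-1,1])$, and $\lambda\ge\alpha_0>0$.
\item[(H3)] $\uvec_0\in V_{div}$, and $\varphi_0\in V$ is H\"older continuous on $\overline\Omega$
with $|\varphi_0|\le1$. Moreover, $F(\varphi_0),M(\varphi_0)\in L^1(\Omega)$, where $mM''=1$ and
$M(0)=M'(0)=0$.
\end{description}

By Young's inequality for convolutions, the operator
\[
(\cK\eta)(x):=\int_\Omega\nabla K(x-x')\,\eta(x')\,dx'
\]
is bounded from $L^r(\Omega)$ to $L^r(\Omega)^2$ for $1\le r\le\infty$. Both transport terms are
described by the form
\[
b(\uvec,z,\chi):=-\int_\Omega z\cdot(\uvec\cdot\nabla)\chi\,dx,\qquad \uvec\in V_{div},\quad z,\chi\in\bV.
\]
Integration by parts gives
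\begin{equation}\label{ids}
b(\uvec,z,z)=0,\qquad 2\|D\uvec\|^2=\|\nabla\uvec\|^2.
\end{equation}

\begin{defn}
A weak solution to \eqref{sy1}--\eqref{sy4} is a pair $y=[\uvec,\varphi]\in\cW$ with $|\varphi|\le1$
and $y(0)=[\uvec_0,\varphi_0]$ such that
\begin{equation}\label{weak}
\langle y_t,\chi\rangle+N(y,\chi)=(\vvec,\wvec)\qquad\forall\,\chi=[\wvec,\psi]\in\bV,\ \text{a.e. in }(0,T),
\end{equation}
where
\begin{align*}
N(y,\chi):={}&2(\nu(\varphi)D\uvec,D\wvec)+(\lambda(\varphi)\nabla\varphi,\nabla\psi)+b(\uvec,y,\chi)\\
&-(\varphi\,\cK\varphi,\wvec)-(m(\varphi)\cK\varphi,\nabla\psi).
\end{align*}
\end{defn}

This is the formulation of \cite{FGS}, since
$-((K\ast\varphi)\nabla\varphi,\wvec)=(\varphi\,\cK\varphi,\wvec)$ for $\wvec\in V_{div}$. The map $\cS$
is defined by the following theorem of Frigeri, Gal, Grasselli and Sprekels \cite{FGGS}, which is also
quoted in \cite[Section 2]{FGS}.

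\begin{thm}[\cite{FGGS}]\label{thm:state}
For each $\vvec\in\cV$ there is exactly one weak solution $\cS(\vvec)=[\uvec,\varphi]$ in the class
$H^1(0,T;\bH)\cap L^\infty(0,T;\bV)\cap L^2(0,T;H^2(\Omega)^3)$. If
\begin{equation}\label{comp}
\varphi_0\in H^2(\Omega),\qquad
\big(\lambda(\varphi_0)\nabla\varphi_0-m(\varphi_0)\cK\varphi_0\big)\cdot\nvec=0\ \text{ on }\partial\Omega,
\end{equation}
then also $\varphi\in L^\infty(0,T;H^2(\Omega))$.
\end{thm}

We call the pairs $\cS(\vvec)$ \emph{states}. By \eqref{lady},
$\|y\|_{W^{1,4}}^4\le C\|y\|_{\bV}^2\|y\|_{H^2}^2$, so every state satisfies
\begin{equation}\label{L4}
y\in L^4(0,T;W^{1,4}(\Omega)^3).
\end{equation}
Condition \eqref{comp} is not assumed; it will appear only in Remarks~\ref{rem:comp} and~\ref{rem:reg}.

\section{Stability of the control-to-state mapping}\label{sec:stab}

Fix $\vb\in\cV$ and $\yb=[\ub,\pb]:=\cS(\vb)$, and let $y=[\uvec,\varphi]$ be any state. For
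$g\in\{\nu,\lambda,m\}$, define on $Q$ the slope
\[
g_\varphi:=\frac{g(\varphi)-g(\pb)}{\varphi-\pb}\quad\text{where }\varphi\ne\pb,
\qquad g_\varphi:=g'(\pb)\quad\text{where }\varphi=\pb.
\]
We put $\nu':=0$ at points where $\nu$ has no derivative. Then $|g_\varphi|$ is at most the Lipschitz
constant of $g$. For $z=[\xivec,\eta]$ and $\chi=[\wvec,\psi]$ in $\bV$, and for almost every time, set
\begin{align}
a_y(z,\chi):={}&2(\nu(\varphi)D\xivec,D\wvec)+(\lambda(\varphi)\nabla\eta,\nabla\psi)+b(\uvec,z,\chi)
+\ell_y(z,\chi),\label{ay}\\
\ell_y(z,\chi):={}&2(\nu_\varphi\,\eta\,D\ub,D\wvec)+(\lambda_\varphi\,\eta\,\nabla\pb,\nabla\psi)
+b(\xivec,\yb,\chi)\notag\\
&-(\varphi\,\cK\eta+\eta\,\cK\pb,\wvec)-(m(\varphi)\cK\eta+m_\varphi\,\eta\,\cK\pb,\nabla\psi),\label{ly}
\end{align}
and $\langle A_yz,\chi\rangle:=a_y(z,\chi)$. Apply the rule $rs-\bar r\bar s=r(s-\bar s)+(r-\bar r)\bar s$
to each of the five terms of $N$. The result is
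\begin{equation}\label{secant}
N(y,\chi)-N(\yb,\chi)=a_y(y-\yb,\chi).
\end{equation}
Hence, if $y=\cS(\vb+\hvec)$, then \eqref{weak} gives
\begin{equation}\label{diff}
(\partial_t+A_y)(y-\yb)=[\hvec,0],\qquad (y-\yb)(0)=0.
\end{equation}

\begin{lem}\label{lem:form}
There are $\alpha>0$ and a nonnegative $\kappa\in L^1(0,T)$, both independent of $y$, such that
\begin{align}
&a_y(z,z)\ge\alpha\|z\|_{\bV}^2-\kappa\|z\|^2 &&\forall\,z\in\bV,\ \text{a.e. in }(0,T),\label{gard}\\
&\|A_yz\|_{\cX'}\le C(1+\|y\|_{\cE})\|z\|_{\cE} &&\forall\,z\in\cE.\label{bdd}
\end{align}
\end{lem}

\begin{proof}
By \eqref{L4}, $\Lambda:=1+\|\yb\|_{W^{1,4}}$ belongs to $L^4(0,T)$. The slopes and the functions
$\varphi$, $g(\varphi)$, $\cK\pb$ are bounded independently of $y$, and $\|\cK\eta\|\le C\|\eta\|$. So
H\"older's inequality gives
\[
|\ell_y(z,\chi)|\le C\Lambda\|z\|_4\|\chi\|_{\bV},\qquad
\|A_yz\|_{\bV'}\le C\|z\|_{\bV}+C(\Lambda+\|\uvec\|_4)\|z\|_4 .
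\]
Taking the $L^2(0,T)$ norm of the second bound proves \eqref{bdd}. Let
$2\alpha:=\min\{\nu_1,\alpha_0\}$. From \eqref{ids}, the first bound and \eqref{lady},
\[
a_y(z,z)\ge2\alpha\|\nabla z\|^2-C\Lambda\|z\|^{1/2}\|z\|_{\bV}^{3/2}
\ge\alpha\|z\|_{\bV}^2-C\Lambda^4\|z\|^2,
\]
where the last step is Young's inequality with exponents $4$ and $4/3$. Take $\kappa:=C\Lambda^4$.
\end{proof}

The next lemma is the usual Galerkin theorem. Its hypotheses are chosen to be invariant under
transposition and time reversal, so that it also covers the adjoint system.

\begin{lem}\label{lem:lin}
Let $a$ be a family of bounded bilinear forms on $\bV$, measurable in time, which satisfies
\eqref{gard} for some $\alpha>0$ and $0\le\kappa\in L^1(0,T)$. Suppose that, for some $R>0$,
\[
\int_0^T|a(z,\chi)|\,dt\le R\,\|z\|_{\cE}\|\chi\|_{\cE}\qquad\forall\,z,\chi\in\cE,
\]
and let $A:\cE\to\cE'$ be the associated operator. For $f\in\cX'$ and $z_0\in\bH$, the problem
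$z_t+Az=f$, $z(0)=z_0$ has exactly one solution $z\in\cE$. It lies in $\cZ$ and satisfies
\begin{align}
\|z\|_{\cZ}^2&\le C\Big(\|z_0\|^2+\max_{0\le t\le T}\int_0^t\rho\,\langle f,z\rangle\,ds\Big),
\qquad \rho(t):=\exp\Big(-2\int_0^t\kappa\,ds\Big),\label{en1}\\
\|z\|_{\cZ}&\le C\big(\|z_0\|+\|f\|_{\cX'}\big),\label{en2}
\end{align}
where $C$ depends only on $\alpha$ and $\|\kappa\|_{L^1(0,T)}$.
\end{lem}

\begin{proof}
A solution $z\in\cE$ has $z_t\in\cE'$. Thus $z\in\cZ$, and \eqref{prod}, \eqref{gard} give
\[
\frac{d}{dt}\big(\rho\|z\|^2\big)+2\alpha\rho\|z\|_{\bV}^2\le2\rho\,\langle f,z\rangle .
\]
Since $0<\rho(T)\le\rho\le1$, integration yields \eqref{en1}. This implies \eqref{en2}, and hence
uniqueness.

For existence, take increasing finite-dimensional subspaces $\bV_n$ with dense union in $\bV$. The
Galerkin system in $\bV_n$, started at the $\bH$-projection of $z_0$, is a linear ordinary differential
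equation with integrable coefficients. By the same computation, its solution $z_n$ obeys \eqref{en2}. So a
subsequence converges weakly in $\cE$ to some $z$, and
\[
\int_0^T\big(-(z,\chi)\,\theta'+a(z,\theta\chi)-\langle f,\theta\chi\rangle\big)\,dt=(z_0,\chi)\,\theta(0)
\]
for $\theta\in C^1([0,T])$ with $\theta(T)=0$ and $\chi\in\bigcup_n\bV_n$. By density this holds for all
$\chi\in\bV$, which means that $z_t+Az=f$ and $z(0)=z_0$.
\end{proof}

By Lemma~\ref{lem:form}, Lemma~\ref{lem:lin} applies to all the forms $a_y$, with the same $\rho$ and
$C$. In this case \eqref{bdd} also bounds $z_t=f-A_yz$ in $\cX'$. For $z_0=0$ we obtain
\begin{equation}\label{en3}
\|z\|_{\cW}\le C(1+\|y\|_{\cE})\|f\|_{\cX'}.
\end{equation}

\begin{lem}\label{lem:comp}
Let $\{y_n\}$ be a sequence of states that is bounded in $\cE$, and let $\hvec_n\rightharpoonup\mathbf 0$
weakly in $\cV$. Then the solutions of $(\partial_t+A_{y_n})z_n=[\hvec_n,0]$, $z_n(0)=0$, tend to zero
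strongly in $\cZ$.
\end{lem}

\begin{proof}
Write $z_n=[\xivec_n,\eta_n]$. By \eqref{en1}, there are $t_n\in[0,T]$ with
\[
\|z_n\|_{\cZ}^2\le C\int_Q\hvec_n\cdot\big(\mathbf 1_{(0,t_n)}\,\rho\,\xivec_n\big)\,dx\,dt .
\]
By \eqref{en3}, $\{z_n\}$ is bounded in $\cW$. Hence every subsequence has a further subsequence along which
$t_n$ converges and $\xivec_n$ converges strongly in $L^2(Q)^2$. Along it, the factor in parentheses
converges strongly in $L^2(Q)^2$, so the integral tends to zero.
\end{proof}

\begin{cor}\label{cor:stab}
For all $\hvec\in\cV$,
\begin{equation}\label{lip}
\|\cS(\vb+\hvec)-\cS(\vb)\|_{\cZ}\le C\|\hvec\|_{\cV}.
\end{equation}
If $\vvec_n\rightharpoonup\vb$ weakly in $\cV$, then $\cS(\vvec_n)\to\cS(\vb)$ strongly in $\cZ$.
\end{cor}

\begin{proof}
Estimate \eqref{lip} is \eqref{en2} applied to \eqref{diff}. It shows that the states $y_n:=\cS(\vvec_n)$ are
bounded in $\cE$. By \eqref{diff}, Lemma~\ref{lem:comp} then applies to $z_n:=y_n-\yb$.
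\end{proof}

\section{Optimal control}\label{sec:oc}

Let $\beta_1,\dots,\beta_4,\gamma\ge0$, $[\uvec_Q,\varphi_Q]\in L^2(0,T;\bH)$ and
$[\uvec_\Omega,\varphi_\Omega]\in\bH$. Given $\vvec_a,\vvec_b\in L^\infty(Q)^2$, put
\[
\cV_{ad}:=\{\vvec\in\cV:\ v_{a,i}\le v_i\le v_{b,i}\ \text{ a.e. in }Q,\ i=1,2\}.
\]
This set is closed, convex and bounded in $\cV$, and we suppose that it is not empty. The reduced cost is
$\widehat\cJ(\vvec):=\cJ(\cS(\vvec),\vvec)$.

\begin{thm}\label{thm:ex}
Problem {\bf (CP)} has a solution.
\end{thm}

\begin{proof}
The control $\vb$ in Corollary~\ref{cor:stab} is arbitrary. So the four tracking terms of $\widehat\cJ$ are
weakly sequentially continuous on $\cV$. The last term is weakly lower semicontinuous, and $\cV_{ad}$ is
weakly sequentially compact.
\end{proof}

\noindent\textbf{The linearized system.}
Fix again $\vb\in\cV$ and $\yb=[\ub,\pb]=\cS(\vb)$. The linearization of the state system in the direction
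$\hvec\in\cV$ is
\begin{equation}\label{lin}
\begin{aligned}
&\xivec_t-2\dive\big(\nu(\pb)D\xivec+\nu'(\pb)\,\eta\,D\ub\big)+(\ub\cdot\nabla)\xivec+(\xivec\cdot\nabla)\ub
+\nabla\pi^*\\
&\qquad=\pb\,\cK\eta+\eta\,\cK\pb+\hvec,\\
&\eta_t+\ub\cdot\nabla\eta+\xivec\cdot\nabla\pb=\dive\jvec,\qquad\dive\xivec=0,\\
&\jvec:=\lambda(\pb)\nabla\eta+\lambda'(\pb)\,\eta\,\nabla\pb-m(\pb)\cK\eta-m'(\pb)\,\eta\,\cK\pb,
\end{aligned}
\end{equation}
with $\xivec=\mathbf 0$ and $\jvec\cdot\nvec=0$ on $\Sigma$, and zero initial values. This system contains
$\nu'(\pb)$, so any statement about it presupposes the following condition.
\begin{description}
\item[(D)] The derivative $\nu'(\pb(x,t))$ exists for almost every $(x,t)\in Q$.
\end{description}
If $\nu$ is differentiable on $[-1,1]$, then \textbf{(D)} holds for every $\vb$. By
\eqref{ay}--\eqref{ly} with $y=\yb$, the weak form of \eqref{lin} for $z=[\xivec,\eta]$ is
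\begin{equation}\label{linw}
(\partial_t+A_{\yb})z=[\hvec,0],\qquad z(0)=0.
\end{equation}

\begin{prop}\label{prop:lin}
For each $\hvec\in\cV$, problem \eqref{linw} has exactly one solution $z^{\hvec}\in\cW$. The linear map
$\hvec\mapsto z^{\hvec}$ is bounded from $\cV$ to $\cW$ and compact from $\cV$ to $\cZ$.
\end{prop}

\begin{proof}
Existence, uniqueness and boundedness follow from Lemma~\ref{lem:lin} and \eqref{en3}. Since $\cV$ is a
Hilbert space, compactness is Lemma~\ref{lem:comp} with $y_n=\yb$.
\end{proof}

\noindent\textbf{Differentiability of the control-to-state operator.}
We come to the main result.

\begin{thm}\label{thm:diff}
At every $\vb\in\cV$ that satisfies {\bf (D)}, the map $\cS$ is Fr\'echet differentiable from $\cV$ to
$\cW$, and hence from $\cV$ to $\cZ$. Its derivative is $\cS'(\vb)\hvec=z^{\hvec}$. In particular, $\cS$ is
Fr\'echet differentiable on all of $\cV$ if $\nu$ is differentiable.
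\end{thm}

\begin{proof}
Let $\hvec_n\in\cV$ with $0<\varepsilon_n:=\|\hvec_n\|_{\cV}\le1$ and $\varepsilon_n\to0$. Put
\[
y_n=[\uvec_n,\varphi_n]:=\cS(\vb+\hvec_n),\qquad z_n:=\frac{z^{\hvec_n}}{\varepsilon_n},\qquad
r_n:=\frac{y_n-\yb}{\varepsilon_n}-z_n .
\]
As $\{\hvec_n\}$ is arbitrary, it suffices to show that $r_n\to0$ in $\cW$ along a subsequence. By
\eqref{lip}, $\|y_n-\yb\|_{\cE}\le C\varepsilon_n$. Using also Proposition~\ref{prop:lin}, we may assume that
\[
\varphi_n\to\pb\ \text{ a.e. in }Q,\qquad z_n\to z=[\xivec,\eta]\ \text{ strongly in }\cZ .
\]
Subtracting \eqref{linw} from \eqref{diff} gives
\[
(\partial_t+A_{y_n})r_n=(A_{\yb}-A_{y_n})z_n,\qquad r_n(0)=0.
\]
Therefore, by \eqref{en3} and \eqref{bdd},
\[
\|r_n\|_{\cW}\le C\|z_n-z\|_{\cE}+C\|(A_{\yb}-A_{y_n})z\|_{\cX'} .
\]
The first term tends to zero. For the second, set
\[
\omega_n:=|\varphi_n-\pb|+\sum_{g\in\{\nu,\lambda,m\}}|g_{\varphi_n}-g'(\pb)|,\qquad
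\Phi:=|\nabla z|+(1+|\nabla\yb|)\,|z|+|\cK\eta| .
\]
Since $\nu,\lambda,m$ are Lipschitz continuous and $\cK\pb$ is bounded, comparing the terms of
\eqref{ay}--\eqref{ly} for $y=y_n$ and $y=\yb$ gives
\[
\|(A_{\yb}-A_{y_n})z\|_{\cX'}\le C\|\omega_n\Phi\|_{L^2(Q)}+\|\uvec_n-\ub\|_{L^4(Q)}\|z\|_{L^4(Q)} .
\]
The last product is $O(\varepsilon_n)$. We have $\Phi\in L^2(Q)$, because $z\in\cE$ and
$|\nabla\yb|\in L^4(Q)$. The functions $\omega_n$ are uniformly bounded, and they tend to zero almost
everywhere by \textbf{(D)} and the definition of the derivative. Dominated convergence gives
$\|\omega_n\Phi\|_{L^2(Q)}\to0$.
\end{proof}

\noindent\textbf{The adjoint system and first-order necessary optimality conditions.}
Put
\[
f_Q:=[\beta_1(\ub-\uvec_Q),\,\beta_2(\pb-\varphi_Q)],\qquad
f_\Omega:=[\beta_3(\ub(T)-\uvec_\Omega),\,\beta_4(\pb(T)-\varphi_\Omega)] .
\]
The adjoint state $p=[\ptil,\qtil\,]$ is defined by
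\begin{equation}\label{adjw}
-\langle p_t,\chi\rangle+a_{\yb}(\chi,p)=(f_Q,\chi)\quad\forall\,\chi\in\bV,\ \text{a.e. in }(0,T),
\qquad p(T)=f_\Omega .
\end{equation}
This is the weak form of the system
\begin{equation}\label{adj}
\begin{aligned}
&-\ptil_t-2\dive(\nu(\pb)D\ptil)-(\ub\cdot\nabla)\ptil+\textstyle\sum_{i}\widetilde p_i\nabla\overline u_i
+\qtil\,\nabla\pb+\nabla\widetilde\pi=\beta_1(\ub-\uvec_Q),\\
&-\qtil_t-\dive(\lambda(\pb)\nabla\qtil)-\ub\cdot\nabla\qtil+\lambda'(\pb)\nabla\pb\cdot\nabla\qtil
+2\nu'(\pb)\,D\ub:D\ptil\\
&\qquad-\cK\pb\cdot\big(\ptil+m'(\pb)\nabla\qtil\big)-\cK^*\big(\pb\,\ptil+m(\pb)\nabla\qtil\big)
=\beta_2(\pb-\varphi_Q),
\end{aligned}
\end{equation}
with $\dive\ptil=0$ in $Q$, and $\ptil=\mathbf 0$, $\nabla\qtil\cdot\nvec=0$ on $\Sigma$. Here
\begin{equation}\label{Kstar}
(\cK^*\gvec)(x)=\int_\Omega\nabla K(x'-x)\cdot\gvec(x')\,dx'
\end{equation}
is the $L^2$ adjoint of $\cK$.

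\begin{prop}\label{prop:adj}
Problem \eqref{adjw} has exactly one solution $p\in\cE$. It satisfies $p\in\cZ$ and $p_t\in\cE'$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:lin} to the forms $(p,\chi)\mapsto a_{\yb}(\chi,p)$, evaluated at time $T-t$. Its
hypotheses hold by Lemma~\ref{lem:form}.
\end{proof}

\begin{thm}\label{thm:opt}
Let $\vb\in\cV_{ad}$ be a solution of {\bf (CP)} that satisfies {\bf (D)}, and let $[\ptil,\qtil\,]$ be its
adjoint state. Then
\begin{equation}\label{vi}
\int_0^T\!\!\int_\Omega(\gamma\,\vb+\ptil)\cdot(\vvec-\vb)\,dx\,dt\ge0\qquad\forall\,\vvec\in\cV_{ad}.
\end{equation}
If $\gamma>0$, this says that $\vb$ is the $L^2(Q)^2$ projection of $-\ptil/\gamma$ onto $\cV_{ad}$.
\end{thm}

\begin{proof}
Let $\hvec:=\vvec-\vb$ and $z:=z^{\hvec}$. The functional $\cJ$ is continuous and quadratic on
$\cZ\times\cV$, and $\cV_{ad}$ is convex. So Theorem~\ref{thm:diff} and the chain rule give
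\[
0\le\widehat\cJ\,'(\vb)\hvec=\int_0^T(f_Q,z)\,dt+(f_\Omega,z(T))+\gamma\int_0^T(\vb,\hvec)\,dt .
\]
By \eqref{prod}, \eqref{linw} and \eqref{adjw},
\[
\frac{d}{dt}(z,p)=\big((\hvec,\ptil)-a_{\yb}(z,p)\big)+\big(a_{\yb}(z,p)-(f_Q,z)\big)=(\hvec,\ptil)-(f_Q,z).
\]
Integrate this over $(0,T)$, using $z(0)=0$ and $p(T)=f_\Omega$. It follows that the first two terms of
$\widehat\cJ\,'(\vb)\hvec$ add up to $\int_0^T(\hvec,\ptil)\,dt$, which proves \eqref{vi}.
\end{proof}

The proofs of the three theorems are now complete. The two remarks below serve only to compare our statements
with those of \cite{FGS}.

\begin{oss}\label{rem:comp}
Theorems~\ref{thm:ex}, \ref{thm:diff} and \ref{thm:opt} contain Theorems 3, 4 and 5 of \cite{FGS}, where one
assumes in addition \eqref{comp}, $F\in C^4(-1,1)$ and $m,\lambda\in C^2([-1,1])$. Condition \textbf{(D)} is
implicit there: only \textbf{(V)} is listed, but the statements involve $\nu'(\pb)$ and the proof uses $\nu''$.

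In the arXiv version of \cite{FGS}, the adjoint system is printed with $\nabla K(x-x')$ in place of the kernel in
\eqref{Kstar}. Since $\nabla K$ is odd, this changes a sign, and duality with \eqref{lin} requires
\eqref{Kstar}. Also, we do not assert the pointwise form of the projection given in \cite[Remark 1]{FGS},
because truncation need not preserve the constraint $\dive\vvec=0$.
\end{oss}

\begin{oss}\label{rem:reg}
In \cite[Proposition 2]{FGS} the adjoint state is sought in $\cW$. Uniqueness holds in the larger space $\cE$,
so any such solution is the one in Theorem~\ref{thm:opt}. The extra property $p_t\in\cX'$ plays no role above.
For completeness we verify it when \eqref{comp} holds, $\nu\in C^1([-1,1])$ and $\vb\in\cV_{ad}$.

Now $\|\ub\|_4$ and $\|\nabla\pb\|_4$ are bounded in time. Hence every term of $a_{\yb}(\chi,p)$ is at most
$C\|\chi\|_{\bV}\|p\|_{\bV}$, except the one with $\nu'$, which is at most
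$C\|\psi\|_8\|\nabla\ub\|_{8/3}\|\nabla\ptil\|$. It therefore suffices to show that
\begin{equation}\label{extra}
\|\nabla\ub\|_{8/3}\,\|\nabla\ptil\|\in L^2(0,T).
\end{equation}

Let $P$ be the Leray projector and $B(t):=-2P\dive(\nu(\pb(t))D\,\cdot\,)$. Theorem~\ref{thm:state} and
interpolation give $\pb\in C^0([0,T];W^{1,4}(\Omega))$, and the same then holds for $\nu(\pb)$. Weak solutions
of the Stokes problem with a positive $W^{1,4}$ viscosity and an $L^2$ force lie in $H^2$
\cite[Lemma 4]{Ab}. So the operators $B(t)$ are positive and self-adjoint in $G_{div}$, have the common domain
$\mathcal D:=H^2(\Omega)^2\cap V_{div}$, and are continuous in $t$ with values in
$\mathcal L(\mathcal D,G_{div})$. Such a family has maximal regularity \cite{dS,PrS}: if $1<r<\infty$ and
$\gvec\in L^r(0,T;G_{div})$, then the unique solution in $L^2(0,T;V_{div})$ of $\wvec_t+B(t)\wvec=\gvec$,
$\wvec(0)=\mathbf 0$, lies in $W^{1,r}(0,T;G_{div})\cap L^r(0,T;\mathcal D)$.

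First take $\wvec=t\,\ub$ and $r=4$. This is allowed because $\vb$ and $\pb\,\cK\pb$ are bounded and
$(\ub\cdot\nabla)\ub\in L^4(0,T;L^2)$. The trace space is $B^{3/2}_{2,4}\subset W^{1,8/3}$. Thus
$\|\nabla\ub\|_{8/3}$ is bounded on $(T/2,T)$, and \eqref{extra} holds on that interval.

Next take $\wvec=t\,\ptil(T-t)$, the family $B(T-t)$ and $r=4/3$. This is allowed by \eqref{adj}: since
$\ub\in L^4(0,T;L^\infty)$, we have $(\ub\cdot\nabla)\ptil\in L^{4/3}(0,T;L^2)$, and the other lower-order terms
lie in $L^2(Q)$. Thus $\ptil\in L^{4/3}(0,T/2;H^2)$. From
\[
\|\nabla\ptil\|^2\le C\|\ptil\|\,\|\ptil\|_{H^2},\qquad
\|\nabla\ub\|_{8/3}\le C\|\nabla\ub\|^{3/4}\|\ub\|_{H^2}^{1/4},
\]
we get $\|\nabla\ptil\|\in L^{8/3}(0,T/2)$ and $\|\nabla\ub\|_{8/3}\in L^8(0,T)$. This gives \eqref{extra} on
$(0,T/2)$, and so $p\in\cW$.
\end{oss}

\begin{thebibliography}{99}

\bibitem{Ab} H. Abels, {\itshape On a diffuse interface model for two-phase flows of viscous, incompressible
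fluids with matched densities}, Arch. Ration. Mech. Anal. \textbf{194} (2009), 463--506.

\bibitem{AD} E. Acosta, C. Delgado, {\itshape Fr\'echet vs.\ Carath\'eodory}, Amer. Math. Monthly
\textbf{101} (1994), 332--338.

\bibitem{BDM} T. Biswas, S. Dharmatti, M.\,T. Mohan, {\itshape Pontryagin's maximum principle and second order
optimality condition for optimal control problems for the nonlocal Cahn--Hilliard--Navier--Stokes systems in two
dimensions}, arXiv:1802.08413.

\bibitem{CV} V.\,V. Chepyzhov, M.\,I. Vishik, Attractors for Equations of Mathematical Physics, Amer. Math. Soc.
Colloq. Publ. \textbf{49}, Providence, RI, 2002.

\bibitem{CNR1} C. Clason, V.\,H. Nhu, A. R\"osch, {\itshape Optimal control of a non-smooth quasilinear elliptic
equation}, arXiv:1810.08007.

\bibitem{CNR2} C. Clason, V.\,H. Nhu, A. R\"osch, {\itshape No-gap second-order optimality conditions for optimal
control of a non-smooth quasilinear elliptic equation}, arXiv:2003.11478.

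\bibitem{CFG} P. Colli, S. Frigeri, M. Grasselli, {\itshape Global existence of weak solutions to a nonlocal
Cahn--Hilliard--Navier--Stokes system}, J. Math. Anal. Appl. \textbf{386} (2012), 428--444.

\bibitem{dS} L. de Simon, {\itshape Un'applicazione della teoria degli integrali singolari allo studio delle
equazioni differenziali lineari astratte del primo ordine}, Rend. Sem. Mat. Univ. Padova \textbf{34} (1964),
205--223.

\bibitem{EG} C.\,M. Elliott, H. Garcke, {\itshape On the Cahn--Hilliard equation with degenerate mobility},
SIAM J. Math. Anal. \textbf{27} (1996), 404--423.

\bibitem{FGG} S. Frigeri, C.\,G. Gal, M. Grasselli, {\itshape On nonlocal Cahn--Hilliard--Navier--Stokes systems
in two dimensions}, J. Nonlinear Sci. \textbf{26} (2016), 847--893.

\bibitem{FGGS} S. Frigeri, C.\,G. Gal, M. Grasselli, J. Sprekels, {\itshape Two-dimensional nonlocal
Cahn--Hilliard--Navier--Stokes systems with variable viscosity, degenerate mobility and singular potential},
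Nonlinearity \textbf{32} (2019), 678--727.

\bibitem{FGR} S. Frigeri, M. Grasselli, E. Rocca, {\itshape A diffuse interface model for two-phase incompressible
flows with nonlocal interactions and nonconstant mobility}, Nonlinearity \textbf{28} (2015), 1257--1293.

\bibitem{FGS} S. Frigeri, M. Grasselli, J. Sprekels, {\itshape Optimal distributed control of two-dimensional
nonlocal Cahn--Hilliard--Navier--Stokes systems with degenerate mobility and singular potential}, Appl. Math.
Optim. \textbf{81} (2020), 899--931. Statements are cited from arXiv:1801.02502.

\bibitem{FRS} S. Frigeri, E. Rocca, J. Sprekels, {\itshape Optimal distributed control of a nonlocal
Cahn--Hilliard/Navier--Stokes system in two dimensions}, SIAM J. Control Optim. \textbf{54} (2016), 221--250.

\bibitem{GL} G. Giacomin, J.\,L. Lebowitz, {\itshape Phase segregation dynamics in particle systems with long range
interactions. I. Macroscopic limits}, J. Statist. Phys. \textbf{87} (1997), 37--61.

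\bibitem{Lions} J.-L. Lions, Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires,
Dunod, Paris, 1969.

\bibitem{MS} C. Meyer, L.\,M. Susu, {\itshape Optimal control of nonsmooth, semilinear parabolic equations},
SIAM J. Control Optim. \textbf{55} (2017), 2206--2234.

\bibitem{PoS} A. Poiatti, A. Signori, {\itshape Regularity results and optimal velocity control of the convective
nonlocal Cahn--Hilliard equation in 3D}, arXiv:2304.12074.

\bibitem{PrS} J. Pr\"uss, R. Schnaubelt, {\itshape Solvability and maximal regularity of parabolic evolution
equations with coefficients continuous in time}, J. Math. Anal. Appl. \textbf{256} (2001), 405--430.

\bibitem{RS} E. Rocca, J. Sprekels, {\itshape Optimal distributed control of a nonlocal convective Cahn--Hilliard
equation by the velocity in three dimensions}, SIAM J. Control Optim. \textbf{53} (2015), 1654--1680.

\bibitem{Wa} G. Wachsmuth, {\itshape Differentiability of implicit functions: beyond the implicit function
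theorem}, J. Math. Anal. Appl. \textbf{414} (2014), 259--272.

\end{thebibliography}
\end{document}
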